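\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}\newcommand{\ii}{\mathrm i}
\newcommand{\bl}{\boldsymbol\ell}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Twisted isospectrality, coverings and isometry of hyperbolic manifolds}
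\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed hyperbolic manifold $M$ of dimension two or three is a Riemannian cover of a closed hyperbolic manifold $M'$ if and only if every spectrum of a Laplacian on $M$, twisted by a representation with finite image, also occurs as such a spectrum on $M'$. In particular, the unlabelled set of these spectra determines $M$ up to isometry. Two of them suffice, and on a surface both can be taken on line bundles. For these manifolds, this removes both conditions in a theorem of Cornelissen and Peyerimhoff: the existence of a common orbifold quotient, and homological wideness. In higher dimensions, the results hold under a separability condition on the fundamental group.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a connected closed oriented Riemannian manifold. A unitary representation $\rho$ of $\pi_1(M)$ gives a flat bundle with a Laplace operator, whose spectrum (a multiset) we denote by $\sigma_M(\rho)$. We call $\rho$ a \emph{finite twist} if its image is finite. The ordinary spectrum $\sigma_M(\one)$ does not determine $M$, even among hyperbolic manifolds \cite{Vig,Sun}. This paper is about whether the twisted spectra do.

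Cornelissen and Peyerimhoff \cite[Thm.~A]{CP} gave a positive result for a pair $M_1,M_2$ under two conditions. Their \textbf{first condition} is that both are finite Riemannian covers of one developable orbifold $M_0$. Their \textbf{second condition}, \emph{homological wideness}, concerns a common cover that is Galois over $M_0$ with group $G$: for some prime $p\nmid|G|$, its first homology over $\mathbf F_p$ should contain the regular representation. They then decide whether $M_1$ and $M_2$ are equivalent covers of $M_0$ by at most $2p|\Hom(H_2,\C^*)|$ equalities between multiplicities of zero for finite twists, where $H_2\le G$ corresponds to $M_2$. Their main open question is whether, without the first condition, manifolds with large fundamental groups are isometric as soon as some bijection between their unitary representations preserves spectra. In this generality the answer is no.

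\begin{introexample}
Let $S_1,S_2$ be simply connected, isospectral and non-isometric \cite{Sch}, and let $\Sigma$ be a closed hyperbolic surface. Both $S_i\times\Sigma$ have the large fundamental group $\pi_1(\Sigma)$. Their spectra agree for every $\rho$, since the eigenvalues are the sums of those in $\sigma_{S_i}(\one)$ and $\sigma_\Sigma(\rho)$. By uniqueness of the de Rham decomposition of the universal cover, they are not isometric.
\end{introexample}

Some geometric hypothesis is therefore needed, and we consider hyperbolic manifolds $M=\Gamma\backslash\mathbb H^n$. We say that $M$ has \emph{property} (S) if
\begin{itemize}
\item every convex cocompact subgroup of $\Gamma$ is an intersection of subgroups of finite index, and
\item for some convex cocompact $H\le\Gamma$, the complement of the limit set $L(H)$ in $\partial\mathbb H^n$ is a disjoint union of two non-empty $H$-invariant open sets $U^+$ and $U^-$.
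\end{itemize}
This always holds for $n=2$ \cite{Sco} and $n=3$ \cite{KM,Agol}. It also holds for arithmetic manifolds of simplest type in every dimension \cite{BHW}. Our main result needs neither of the two conditions above, nor any correspondence between representations.

\begin{introtheorem}\label{main}
Let $M$ and $M'$ be closed oriented hyperbolic manifolds, and suppose that $M$ has dimension two or three or, more generally, has property \textup{(S)}. Then $M$ is a Riemannian cover of $M'$ if and only if every spectrum of a finite twist of $M$ is the spectrum of a finite twist of $M'$. In particular, if the two sets of spectra coincide, then $M$ and $M'$ are isometric.
\end{introtheorem}

A detailed version is Theorem \ref{maindetail}. It shows that one well-chosen twist does all the work.

\begin{introtheorem}\label{single}
Let $M$ be as in Theorem \ref{main}. There is a finite twist $\rho$ of $M$ such that a closed oriented hyperbolic manifold $M'$ is isometric to $M$ if and only if
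\[\sigma_{M'}(\one)=\sigma_M(\one)\quad\text{and}\quad\sigma_{M'}(\rho')=\sigma_M(\rho)\text{ for some finite twist }\rho'\text{ of }M'.\]
In dimensions two and three, $M'$ may be any closed oriented Riemannian manifold. In dimension two, $\rho$ may be any character of finite order outside a proper algebraic subset of $\Hom(\pi_1(M),\C^*)$.
\end{introtheorem}

This applies, for instance, to the pairs of Vign\'eras, which have no common quotient \cite[\S10]{CP}. When $M_0$ is given, one also wants to detect equivalence over $M_0$, and the metric may then be arbitrary. The following extends \cite[Thm.~A]{CP}; the twist is described in Theorem \ref{countdetail}.

\begin{introtheorem}\label{count}
Let $M_1,M_2$ be Riemannian covers of $M_0$ of the same finite degree. Assume either homological wideness, or that $M_0$ is diffeomorphic to a hyperbolic orbifold of dimension two or three. Then the number of isometries $M_1\to M_2$ over $M_0$ is the multiplicity of zero for a single explicit finite twist of $M_2$.
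\end{introtheorem}

The proof of Theorem \ref{main} uses characters of a specially built finite cover $N$ of $M$. If enough of them have isospectral partners on $M'$, theorems of Jordan and Laurent arrange the partners into a family. An argument with zeta functions then gives a cover $N'$ of $M'$ that shares with $N$ its nearly shortest geodesics in certain homology classes. Their lengths are given by matrix coefficients, from which we obtain an isometry that conjugates prescribed elements of $\pi_1(M)$ into $\pi_1(M')$.

The model for Theorem \ref{single}, as for \cite{CP}, is de Smit's theorem that a number field is determined by one well-chosen Dirichlet $L$-series \cite[\S10]{dS}. Without twists, Katz and McReynolds \cite{KaM} have proved spectral rigidity of certain congruence surfaces. Hyperbolic $3$-manifolds are determined by the profinite completions of their groups \cite{Xu,Hou}, but a mere coincidence of spectra does not supply an isomorphism of completions. Torelli's theorem has been used to recover a surface from lowest eigenvalues of characters when the intersection form is known \cite{CPS,Ray}. In Section \ref{surfaces} we recover that form too, by adapting Massart's analysis of the stable norm \cite{Mas}. Our extremal geodesics are maximal stretch laminations in the sense of \cite{FLM}, and Liu \cite{Liu} used finite covers in a related way to separate periodic orbits in homology.

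The question from \cite{CP} is not settled in full. We prove nothing about a bijection that matches finite twists of $M$ with representations of infinite image on $M'$, nor about variable negative curvature. For $n\ge3$ we have no bound on the dimension of $\rho$.

\section*{``Leitfaden''}
Theorem \ref{main} is proved in Sections \ref{prelim}--\ref{rigidity}. Section \ref{orbifold} depends only on Sections \ref{prelim} and \ref{test}. Section \ref{surfaces} depends only on Sections \ref{prelim} and \ref{families}, and on the finiteness statement in \S\ref{mainsec}.

\section{Twisted spectra and zeta functions}\label{prelim}

In this section, we fix notation and collect the analytic tools.

\subsection{Setup}
Write $X=\mathbb H^n$ with $n\ge2$. Hyperbolic manifolds $N=\Lambda\backslash X$ are connected, closed and oriented. Closed geodesics are oriented and need not be primitive; they correspond to the non-trivial conjugacy classes of $\Lambda$. If $\gamma$ has length $\ell(\gamma)$, primitive root $\gamma_0$ and rotational part $m_\gamma\in\mathrm{SO}(n-1)$, put
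\[v(\gamma)=\frac{\ell(\gamma_0)}{\ell(\gamma)}\det\bigl(1-e^{-\ell(\gamma)}m_\gamma\bigr)^{-1}.\]
This is positive, and comparable to $\ell(\gamma_0)/\ell(\gamma)$. On any closed manifold, the multiplicity of zero in $\sigma_N(\theta)$ is the dimension of the invariants of $\theta$, and $\sigma_N(\theta)=\sigma_M(\Ind\theta)$ if $N$ covers $M$ \cite[\S2]{CP}.

\subsection{The trace formula}
For unitary $\theta$ and $T>0$, the Selberg trace formula (see \cite{BO}) reads
\[\sum_{\lambda\in\sigma_N(\theta)}e^{-T\lambda}=\dim\theta\,\vol(N)k_n(T)+\frac{e^{-(n-1)^2T/4}}{\sqrt{4\pi T}}\sum_\gamma \ell(\gamma)v(\gamma)\tr\theta(\gamma)\,e^{-\frac{n-1}2\ell(\gamma)-\frac{\ell(\gamma)^2}{4T}},\]
where $k_n$ is the heat kernel of $X$ on the diagonal. Letting $T\to0$, one sees that knowing $\sigma_N(\theta)$ is equivalent to knowing $n$, $\dim\theta\,\vol(N)$, and all the numbers
\[c_l(\theta)=\sum_{\ell(\gamma)=l}v(\gamma)\tr\theta(\gamma)\qquad(l>0).\]

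\subsection{Zeta functions in families}\label{zeta}
Fix a finite twist $\theta$ and a homomorphism $\kappa\colon\Lambda\to\Q^r$, represented by closed $1$-forms $\alpha=(\alpha_1,\dots,\alpha_r)$. For $\zeta\in\C^r$, let $\Delta_\zeta$ be the Laplacian twisted by $\theta\otimes e^{\zeta\cdot\kappa}$, transported to the bundle of $\theta$ by the gauge $\exp\int\zeta\cdot\alpha$. Then $\Delta_\zeta-\Delta_0$ is a first order operator, and a quadratic polynomial in $\zeta$. For $\Re s$ large, define the Selberg zeta function by
\begin{equation}\label{Z}
\log Z(s,\zeta)=-\sum_\gamma v(\gamma)\tr\theta(\gamma)\,e^{\zeta\cdot\kappa(\gamma)-s\ell(\gamma)}.
\end{equation}

\begin{lemma}\label{growth}
$Z$ extends holomorphically to $\{\Re s\ge n\}\times\C^r$. It vanishes exactly when $-s(s-n+1)$ is an eigenvalue of $\Delta_\zeta$, and $\log|Z|\le C(|s|+|\zeta|)^A$ for some constants $A,C$.
\end{lemma}

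\begin{proof}
Put $\lambda=s(s-n+1)$, $R=(\Delta_0+\lambda)^{-1}$, $K=(\Delta_\zeta-\Delta_0)R$ and $p=n+1$. Then $K$ lies in the $p$-th Schatten class, with $\|K\|_p\le C|s|^2(|\zeta|+|\zeta|^2)$. The regularised determinant $D=\det_p(1+K)$ is holomorphic, has the stated zeros, and satisfies $\log|D|\le C\|K\|_p^p$ \cite[Ch.~9]{Sim}. For small $\zeta$,
\[\partial_\lambda\log D=\tr\Bigl((\Delta_\zeta+\lambda)^{-1}-R\sum_{k<p}(-K)^k\Bigr).\]
Hence $\partial_\lambda^p\log D$ equals $(-1)^{p-1}(p-1)!\tr(\Delta_\zeta+\lambda)^{-p}$ up to a polynomial in $\zeta$ of degree less than $2p$. The trace formula gives the same for $\partial_\lambda^p\log Z$, first for imaginary $\zeta$ and then by continuation.

So the Taylor coefficients of $\log Z-\log D$ in $\zeta$ of order at least $2p$ are polynomials in $\lambda$. They tend to $0$ as $\lambda\to+\infty$, so they vanish. Thus $Z=De^Q$ with $Q$ a polynomial in $\zeta$ of degree less than $2p$. Both logarithms are bounded for $|\zeta|\le c|s|^{-2}$, so by Cauchy's estimates the coefficients of $Q$ grow at most polynomially in $|s|$.
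\end{proof}

If $\theta$ is trivial and $\zeta$ is real, the semigroup $e^{-T\Delta_\zeta}$ is positivity improving, and Perron--Frobenius theory gives the following. There is a real simple \emph{principal eigenvalue} $\lambda_0(\zeta)$, smaller than the real part of every other eigenvalue, and it is analytic in $\zeta$. For real $\varphi$, it is an eigenvalue of $\Delta_{\zeta+\ii\varphi}$ only if the character $e^{\ii\varphi\cdot\kappa}$ is trivial.

\section{From torsion points to families}\label{families}

In this section, we show that sufficiently many isospectral pairs of finite twists must lie in a family.

\subsection{Principal factors}
For $\kappa\colon\Lambda\to\Z^r$ and $t\in\mathbb T=(\C^*)^r$, write $t^\kappa$ for the corresponding character of $\Lambda$. We use Laurent's theorem \cite{Lau}: \emph{the Zariski closure of any set of torsion points of an algebraic torus is a finite union of translates of subtori by torsion points.}

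\begin{proposition}\label{family}
Let $N$ and $M'=\Gamma'\backslash X$ be hyperbolic manifolds. Suppose that, for a Zariski dense set of torsion points $t\in\mathbb T$, $\sigma_N(t^\kappa)$ is the spectrum of a finite twist of $M'$. Then there are finite covers $N_0,\dots,N_q$ of $M'$, with irreducible finite twists $\theta_j$ and homomorphisms $\kappa_j\colon\pi_1(N_j)\to\Q^r$, such that
\begin{equation}\label{union}
\sigma_N(e^{\zeta\cdot\kappa})=\bigcup_{j=0}^q\sigma_{N_j}(\theta_j\otimes e^{\zeta\cdot\kappa_j})\qquad\text{for all }\zeta\in\ii\R^r.
\end{equation}
Exactly one $\theta_j$, say $\theta_0$, is trivial.
\end{proposition}

We call $(N_0,\kappa_0)$ a \emph{principal factor} of $(N,\kappa)$.

\begin{proof}
The twists of $M'$ in question have dimension $e=\vol(N)/\vol(M')$. By Jordan's theorem, finite subgroups of $\mathrm U(e)$ have abelian subgroups of bounded index. So $\Gamma'$ has a normal subgroup $J$ of finite index with abelian image under every finite twist of dimension at most $e$. By Clifford theory, an irreducible such twist is induced from an irreducible twist $\vartheta$ of a group $\Lambda'\supseteq J$, with $J$ acting by scalars.

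The centre of $E=\Lambda'/[J,\Lambda']$ has finite index, so $E$ has a central free abelian subgroup $E_0$ of finite index. By transfer, $E_0$ injects into $E^{\mathrm{ab}}/\text{torsion}$. The character by which $E_0$ acts in $\vartheta$ therefore extends to a torsion point $t'$ of the torus $\Hom(\Lambda'^{\mathrm{ab}}/\text{torsion},\C^*)$. So $\vartheta=\theta\otimes t'$, where $\theta$ is an irreducible representation of the finite group $E/E_0$.

There are only finitely many pairs $(\Lambda',\theta)$. Hence, for a Zariski dense set of $t$, the partner has a fixed shape $\bigoplus_j\Ind(\theta_j\otimes t_j')$, with $t'=(t_j')$ a torsion point of a fixed torus $\mathbb T'$. The pairs $(t,t')$ satisfy the algebraic equations
\[c_l(t^\kappa)=\sum_jc_l(\theta_j\otimes t'_j)\qquad(l>0).\]
By Laurent's theorem, these equations hold on a torsion translate of a subtorus $Y\le\mathbb T\times\mathbb T'$ that maps onto $\mathbb T$. There is a homomorphism $\mathbb T\to Y$ whose first component is $t\mapsto t^m$ for some $m\ge1$. In particular, we may take the translating torsion point to be of the form $(1,t')$, and absorb $t'$ into the $\theta_j$. The other components of the homomorphism have the form $t\mapsto t^{m\kappa_j}$ with $\kappa_j$ rational, and \eqref{union} follows from the trace formula. At $\zeta=0$, zero is a simple eigenvalue on the left, which gives the last claim.
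\end{proof}

\section{Construction of test covers}\label{test}

In this section, $M=\Gamma\backslash X$ has property (S). We construct a cover of $M$ in which the shortest geodesics in certain homology classes are known explicitly. We also fix a lattice $\Gamma_0\supseteq\Gamma$, possibly with torsion. Outside Section \ref{orbifold}, one may take $\Gamma_0=\Gamma$.

\subsection{Admissible sequences}
We use the ball model with centre $o$, and the Euclidean distance on $\partial X$. The conformal derivative satisfies $|gz-gw|^2=|g'(z)||g'(w)||z-w|^2$. We also view isometries as matrices in $\mathrm O(n,1)$. A point $z\in\partial X$ gives the null vector $\hat z=(z,1)$, and we normalise the form so that $\langle\hat z,\hat w\rangle=|z-w|^2/2$. A hyperbolic element $g$ has attracting and repelling fixed points $g^+$ and $g^-$.

Fix closed round discs $D_0,D_1,\dots$ in $\partial X$ with $\dist(D_i,D_j)\ge100\diam D_i$ for all $i\ne j$. Take $(H,U^\pm)$ from (S), and translate it by a high power of an element of $\Gamma$ with attracting point inside $D_i$ and repelling point in $U^-$. This gives $(H_i,U_i^\pm)$ with $U_i^+\cup L(H_i)$ in the interior of $D_i$. As $\partial X$ is connected, $U_i^-$ also meets the interior of $D_i$.

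\begin{definition}
Let $a_1,\dots,a_r\in\Gamma$ have lengths $\ell_i$ and fixed points $p_i^\pm$. The sequence is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] there are closed discs $V_i^\pm\subset U_i^\pm\cap D_i$ such that $a_i^{\pm1}$ maps the complement of $V_i^\mp$ into $V_i^\pm$, with derivative at most $1/e$;
\item[(A2)] the stabiliser in $\Gamma_0$ of the ordered pair $(p_i^+,p_i^-)$ is $\langle a_i\rangle$;
\item[(A3)] any $n+1$ or fewer of the vectors $\hat p_i^+$ are linearly independent;
\item[(A4)] different sets of pairs $\{x,y\}$ of distinct points among the $p_i^\pm$ have different products $\prod|x-y|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{extend}
An admissible sequence, possibly empty, can be extended by an element outside any given proper subgroup $G<\Gamma$.
\end{lemma}

\begin{proof}
Conditions (A3) and (A4) are open and dense in the new pair of points. Indeed, add the points one at a time. A failure of (A4) at the new point $x$ is an equation $\prod_{y\in Y}|x-y|^2=c\prod_{y\in Y'}|x-y|^2$ with $Y,Y'$ disjoint and not both empty, and a failure of (A3) puts $\hat x$ in a proper subspace. It is also open and dense that the geodesic joining the two points is not fixed pointwise by a non-trivial element of $\Gamma_0$.

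Axes of $\Gamma$ are dense, so some $g\in\Gamma$ meets these requirements with $g^\pm$ in the interior of $U_i^\pm\cap D_i$, where $i$ is the new index. Let $V_i^\pm$ be small discs around $g^\pm$. Choose $y\in\Gamma$, not preserving the axis of $g$, such that $a=g^kyg^k\notin G$ for infinitely many $k$. If $g\in G$, any such $y\notin G$ will do. If $g\notin G$, one of $y$ and $yg$ will do. As $k\to\infty$ we have $a^\pm\to g^\pm$ and $\ell(a)\to\infty$, which gives (A1), (A3) and (A4).

The stabiliser in (A2) acts faithfully by translations on the axis of $a$, so it has a generator $b$. This axis stays within bounded distance of the axis of $g$ over a length $\ell(a)-O(1)$. If $\ell(b)\le\ell(a)/2$, the axis of $g$ and its image under $b$ stay within bounded distance over a length tending to infinity. For large $k$, discreteness forces them to coincide. Then $b$, $a$ and $g$ share their axis, contrary to the choice of $y$.
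\end{proof}

\subsection{Test covers}
Put $\bl=(\ell_1,\dots,\ell_r)$, and $a(m)=a_1^{m_1}\cdots a_r^{m_r}$ for $m\in\Z^r$. Given a homomorphism $\kappa$ to $\Q^r$, the \emph{defect} of a closed geodesic is
\[\delta(\gamma)=\ell(\gamma)-\bl\cdot\kappa(\gamma).\]

\begin{proposition}\label{testcover}
Let $a_1,\dots,a_r$ be admissible, with $r\ge3$. After renumbering, there are a subgroup $\Lambda\le\Gamma$ of finite index containing all $a_i$, a homomorphism $\kappa\colon\Lambda\to\Z^r$ sending $a_i$ to the $i$-th basis vector $e_i$, a finite set $F\subset\Lambda$, and constants $\delta_0,\delta_*,\eta>0$ with the following properties.
\begin{enumerate}
\item[(T1)] Every $\gamma\ne1$ in $\Lambda$ is conjugate either to a positive power of some $a_i$, or to a product of at most $\delta(\gamma)/\delta_0$ factors, each a positive power of some $a_i$ or an element of $F$.
\item[(T2)] As $\min m_i\to\infty$, we have $\delta(a(m))\to\delta_*$. If $\min m_i$ is large, every $\gamma$ with $\kappa(\gamma)=m$ and $\delta(\gamma)\le\delta_*+\eta$ is conjugate to $a(m)$.
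\end{enumerate}
\end{proposition}

We call $(N,\kappa)$, with $N=\Lambda\backslash X$, a \emph{test cover}. By (T1), the positive powers of the $a_i$ have defect $0$, and all other closed geodesics have defect at least $\delta_0$.

\begin{proof}
\emph{Step 1: a free product.} For an $r$-cycle $\nu$, put
\[c(\nu)=2\sum_i\log\frac{|p_{\nu(i)}^+-p_i^-|}{|p_i^+-p_i^-|}>0.\]
By (A4), the minimum $\delta_*$ is attained by only one $\nu$. Renumber so that this is $(1\,2\cdots r)$.

Choose a closed neighbourhood $E_i\subset D_i$ of $L(H_i)$ disjoint from $V_i=V_i^+\cup V_i^-$, and let $C_1=\max_i2\log(\diam D_i/\dist(V_i,E_i))$. Outside $E_i$, every $h\in H_i$ satisfies $-\log|h'|\ge d(o,ho)-O(1)$, and all but finitely many $h$ map the complement of $E_i$ into $E_i$. Since $H_i$ is residually finite, we may replace it by a subgroup of finite index in which every $h\ne1$ does so, with $-\log|h'|\ge C_1+\delta_*+2$.

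By ping-pong, the groups $\langle a_i\rangle$ and $H_i$ generate their free product $P$. Define $\kappa$ on $P$ by $\kappa(a_i)=e_i$ and $\kappa(H_i)=0$, and fix $z_0\in D_0$.

Let $g=g_1\cdots g_s$ be a reduced word. Take either $z_{s+1}=z_0$ or, if $g$ is cyclically reduced and $s\ge2$, $z_{s+1}=g^+$. Put $z_t=g_tz_{t+1}$. Then $z_t$ lies in the set $V_i$ or $E_i$ belonging to $g_t$, and $z_{t+1}$ does not. The sum $-\sum_t\log|g_t'(z_{t+1})|$ is at most $d(o,go)$ in the first case, and equals $\ell(g)$ in the second. Each term is at least a fixed multiple of the word length of $g_t$. So $P$ is undistorted, hence convex cocompact.

Put $\delta_t=-\log|g_t'(z_{t+1})|-\bl\cdot\kappa(g_t)$. If $g_t=a_i^k$ has repelling point $q_t$, then
\begin{equation}\label{syllable}
\delta_t=(|k|-k)\ell_i+2\log\frac{|z_{t+1}-q_t|}{|z_t-q_t|}.
\end{equation}
The last term is at least $2\log100$, unless the next syllable lies in $H_i$. In that case it is at least $-C_1$, and we charge it to that syllable. It follows that $\sum\delta_t\ge\delta_*+2$ if a syllable from some $H_i$ occurs. It also follows that always
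\begin{equation}\label{cost}
\sum_t\delta_t\ge c\,\|g\|,
\end{equation}
where $c>0$ is fixed and $\|g\|$ is the least number of factors needed to write $g$ using positive powers of the $a_i$ and a fixed finite generating set.

\emph{Step 2: property \textup{(T2)} in $P$.} By \eqref{syllable}, $\delta(a(m))\to\delta_*$. Consider any sequence of cyclically reduced words with $\min_i\kappa_i\to\infty$ and $\limsup\delta\le\delta_*$. Eventually they have no syllables from the $H_i$, and boundedly many syllables. Passing to a subsequence, we can mark for each $i$ one syllable $a_i^k$ with $k\to+\infty$. At that syllable, $q_t=p_i^-$ and $z_t\to p_i^+$. The marked syllables define an $r$-cycle $\nu$.

Suppose a marked syllable at position $t$ is followed by exactly $k\ge1$ unmarked ones. Put $x_j=|z_{j+1}-q_j|$ for $t\le j\le t+k$, and $y_j=|z_j-q_j|$ for $t<j\le t+k$. Then $100y_j\le\min(x_{j-1},x_j)$, so
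\[\frac{\prod x_j}{\prod y_j}\ge100^k\max x_j\ge\frac{100^k}{2k+1}\,|z_{t+k+1}-q_t|\ge2|z_{t+k+1}-q_t|.\]
By \eqref{syllable}, $\liminf\delta\ge c(\nu)$, with strict inequality if some syllable is unmarked. Hence all syllables are marked and $\nu=(1\,2\cdots r)$, so the words are cyclic permutations of $a(m)$. This proves (T2) in $P$ for some $\eta\le1$.

\emph{Step 3: an equivariant function.} Let $Y_i$ be the convex hull of $L(H_i)$. For $x\notin Y_i$, the ray from the nearest point of $Y_i$ through $x$ ends in $U_i^+$ or $U_i^-$. Put $\phi_i(x)=\min(1,d(x,Y_i))$ in the first case, and $\phi_i(x)=0$ at all other points. This function is continuous and $H_i$-invariant. It is locally constant outside the $1$-neighbourhood of $Y_i$, and it extends continuously by $1$ to $U_i^+$ and by $0$ to $U_i^-$. Define
\[f_i(x)=\sum_{H_ig\in H_i\backslash P}\bigl(\phi_i(gx)-\phi_i(gz_0)\bigr).\]
The sum is locally finite, because the sets $g^{-1}Y_i$ form a locally finite family inside the convex hull of $D_1\cup\dots\cup D_r$, which does not accumulate at $z_0$. For $\gamma\in P$,
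\[f_i(\gamma x)-f_i(x)=\sum_{H_ig}\bigl(\phi_i(g\gamma z_0)-\phi_i(gz_0)\bigr).\]
Represent each coset by the reduced word $g$ that does not start in $H_i$. Then $\phi_i(gz_0)=1$ exactly when $g$ starts with a positive power of $a_i$. So the sum is $1$ for $\gamma=a_i$, and $0$ for $\gamma$ in any other free factor.

Thus $f=(f_1,\dots,f_r)$ satisfies $f(\gamma x)=f(x)+\kappa(\gamma)$. For a large closed ball $K$ around $o$, the set $PK$ is connected, and $f$ is locally constant with values in $\Z^r$ outside it. By \eqref{cost}, there is a constant $C_2$ such that
\begin{equation}\label{run}
d(x,y)-\bl\cdot(f(y)-f(x))\ge c\,\|g^{-1}h\|-C_2\qquad(x\in gK,\ y\in hK,\ g,h\in P).
\end{equation}

\emph{Step 4: the cover.} Put $R=2C_2+\delta_*+2$. By (S), some $\Lambda\supseteq P$ of finite index in $\Gamma$ avoids the finitely many $\lambda\in\Gamma\setminus P$ with $d(K,\lambda K)\le R$. Distinct translates $\lambda PK$ with $\lambda\in\Lambda$ are then more than $R$ apart. So a neighbourhood of $P\backslash PK$ embeds in $N=\Lambda\backslash X$. Extending the increments of $f$ along paths by zero, we get a homomorphism $\kappa\colon\Lambda\to\Z^r$ that extends the one on $P$.

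Let $1\neq\gamma\in\Lambda$. If its axis meets no translate of $PK$, then $\kappa(\gamma)=0$ and $\delta(\gamma)=\ell(\gamma)$. If it meets exactly one, then $\gamma$ is conjugate into $P$. Otherwise, one period of the axis splits into runs and gaps. A run starts and ends in one translate and meets no other, so \eqref{run} applies to it. A gap has length $L>R$, contributes $L$ to $\delta(\gamma)$, and corresponds to an element of $\Lambda$ of word length $O(L)$. There are as many gaps as runs, and $\gamma$ is conjugate to the product of the corresponding elements. So in this case (T1) holds and $\delta(\gamma)>\delta_*+1$. Hence (T2) follows from Step 2.

For cyclically reduced words in $P$ with at least two syllables, (T1) is \eqref{cost}. In the remaining cases, either $\gamma$ is conjugate to a positive power of some $a_i$, or $\delta(\gamma)\ge\ell(\gamma)$. In the latter case (T1) holds because $\gamma$ is conjugate to an element of word length $O(\ell(\gamma))$.
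\end{proof}

\section{Geodesics on a principal factor}\label{factor}

The terms with $j\ge1$ in \eqref{union} enter the trace formula with signs, so they could cancel geodesics of $N_0$. In this section, we show that they do not affect long geodesics of bounded defect.

\subsection{Comparison with the test cover}

\begin{proposition}\label{compare}
Let $(N',\kappa')$ be a principal factor of a test cover $(N,\kappa)$.
\begin{enumerate}
\item[(i)] The homomorphism $\kappa'$ takes values in $\Z^r$. There are closed geodesics $b_1,\dots,b_r$ on $N'$ with $\kappa'(b_i)=e_i$ and $\ell(b_i)=\ell_i$, and there is $\delta_0'>0$, such that every closed geodesic of defect less than $\delta_0'$ is a positive multiple of some $b_i$.
\item[(ii)] Fix $D$, and let $h\in\Z_{\ge0}^r$ tend to infinity. For every closed geodesic of class $h$ and defect at most $D$ on one of $N,N'$, there is one of class $h$ on the other whose length differs by $o(1)$.
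\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{union}, $Z_N=Z_{N'}W$, where $W$ is the product of the zeta functions for $j\ge1$. All three satisfy the growth bound of Lemma \ref{growth}. For small imaginary $\zeta$, the lowest eigenvalue in \eqref{union} comes from $j=0$. By analyticity, $N$ and $N'$ have the same principal eigenvalue for all real $\zeta$.

We use the variable $u=\zeta-s\bl$, so that the exponential in \eqref{Z} becomes $e^{u\cdot\kappa(\gamma)-s\delta(\gamma)}$. For real $x$ and $\tau$, put
\[S_N(\tau,x)=\sum_\gamma v(\gamma)e^{x\cdot\kappa(\gamma)-\tau\delta(\gamma)},\]
let $S_N^+$ be the part with $\delta(\gamma)>0$, and define $S_{N'}$, $S_{N'}^+$ likewise. Throughout, $\tau$ is large, and $\mathrm{poly}(\tau)$ denotes a quantity bounded by a fixed power of $\tau$.

\emph{Step 1: convergence.} Let $c=\delta_0/2$ and $x\in[-1,-e^{-c\tau}]^r$. The sum of $e^{x\cdot\kappa}$ over all factors allowed in (T1) is $O(e^{c\tau})$. Hence
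\[S_N^+(\tau,x)\le C\sum_{m\ge1}\bigl(Ce^{c\tau-\delta_0\tau}\bigr)^m=O(e^{-c\tau}),\]
and $S_N(\tau,x)$ converges. So for $\zeta=x+\tau\bl$, the function $Z_N(s,\zeta)$ has no zero with $s\ge\tau$, and neither has $Z_{N'}$. By Landau's theorem on Dirichlet series with positive coefficients, $S_{N'}(\tau,x)$ converges too. Considering multiples of a single geodesic, we find that $\delta\ge0$ on $N'$, and that $\kappa'(b)\in\Q_{\ge0}^r$ if $\delta(b)=0$.

\emph{Step 2: a gap on $N'$.} Let $x\in[-1,-\varepsilon]^r$ with $e^{-c\tau/2}\le\varepsilon\le1/2$, and put $G(z)=Z_{N'}(\tau+z,x+\tau\bl)$. By Step 1, $G$ has no zeros with $\Re z>-\varepsilon/C$, and there
\[\frac{G'}G(z)=\sum_\gamma\ell(\gamma)v(\gamma)e^{x\cdot\kappa'(\gamma)-\tau\delta(\gamma)-z\ell(\gamma)}.\]
Since $\delta\ge0$ and $|\kappa'|=O(\ell)$, the function $\log G$ is uniformly bounded on some fixed vertical line. Lemma \ref{growth}, Jensen's formula and \cite[\S3.9, Lemma $\alpha$]{Tit} now give
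\[\frac{G'}G(\ii y)=\sum_\varrho\frac1{\ii y-\varrho}+O\bigl(\mathrm{poly}(\tau+|y|)\bigr),\]
where $\varrho$ runs over $\mathrm{poly}(\tau+|y|)$ zeros within bounded distance of $\ii y$. Setting $y=0$ gives
\begin{equation}\label{Sbound}
S_{N'}(\tau,x)\le\mathrm{poly}(\tau)/\varepsilon.
\end{equation}
Integrating against $e^{\ii Ly-y^2}$ and using positivity gives, for each $\gamma$ of length $L$,
\[\ell(\gamma_0)\,e^{x\cdot\kappa'(\gamma)-\tau\delta(\gamma)}\le\mathrm{poly}(\tau)\log(1/\varepsilon).\]
For primitive $\gamma$ with $L$ large, take $x=-\bl/L$ and $\tau=(4/c)\log L$. This gives $\delta(\gamma)\ge c/8$. So only finitely many primitive geodesics $b$ have defect $0$, and all geodesics other than their multiples have defect at least some $\delta_0'>0$. Applying \eqref{Sbound} at $\tau/2$, we see that $S_{N'}^+(\tau,x)$ is exponentially small in $\tau$ on $[-1,-\tau^{-B}]^r$, for any fixed $B$.

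\emph{Step 3: limiting functions.} Let $Z_N^0(u)$ and $Z_{N'}^0(u)$ be defined by the terms of defect $0$ in \eqref{Z}. Expanding the determinant in $v$, we see that a primitive $b$ of defect $0$ contributes an entire function of $y=e^{u\cdot\kappa'(b)}$. Its only zero with $|y|<e^{\ell(b)}$ is a simple one at $y=1$. The same holds for the $a_i$.

Restrict to $|\Re s-\tau|\le1$ and $|s|\le2\tau^4$, and fix $B>4A+1$, with $A$ from Lemma \ref{growth}. We use the following principle. Let $\Phi(u)$ be holomorphic and periodic in $\operatorname{Im}u$. Suppose that $\Phi$ is exponentially small in $\tau$ for $\Re u\in[-1,-\tau^{-B}]^r$, and that $\log|\Phi|=O(\tau^{4A})$ from above for $\Re u\in[-1,1/2]^r$. Then
\begin{equation}\label{three}
\Phi\text{ is exponentially small in $\tau$ for }\Re u\in[-1/2,\tau^{-B}]^r.
\end{equation}
Indeed, $\log\sup|\Phi|$ is convex in $\Re u$, and each point of the last cube is a convex combination of points of the first two, with weight $4\tau^{-B}$ on the second. By Steps 1 and 2, this applies to $Z_N-Z_N^0$ and to $Z_{N'}-Z_{N'}^0$.

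\emph{Step 4: proof of \textup{(i)}.} Fix $u^0$ with $\Re u^0\in[-1/4,0]^r$. Consider the disc $(s,u)=(\tau+z,u^0-z\bl)$, $|z|\le\tau^{-B-1}$, on which $\zeta$ is constant. By \eqref{three} and Rouch\'e's theorem, the numbers of zeros of $Z_{N'}$ and $Z_N$ in this disc are, for large $\tau$, the two sides of
\begin{equation}\label{rouche}
\#\{b:e^{u^0\cdot\kappa'(b)}=1\}\le\#\{i:e^{u_i^0}=1\}.
\end{equation}
The inequality holds because $W$ is holomorphic. Taking $u^0=0$ shows that there are at most $r$ geodesics $b$.

Now take $u_i^0=0$, and $u_j^0=-1/4$ for $j\ne i$. Then $Z_N$ has a single zero $z_*$ in the disc. It is real, and by Step 1 there is no larger real zero. So it corresponds to the principal eigenvalue, and is therefore also a zero of $Z_{N'}$. Hence some $b=b_i$ has $u^0\cdot\kappa'(b_i)=0$, that is, $\kappa'(b_i)=x_ie_i$ with $x_i>0$. The $b_i$ thus exhaust the $b$.

Next replace $u^0$ by $u^0+\ii\varphi$, with $\varphi\in2\pi\Z^r$ and $\varphi_i=0$. This does not change $Z_N$, and $Z_{N'}$ still has a zero in the disc, which must be $z_*$. By \S\ref{zeta}, $e^{\ii\varphi\cdot\kappa'}$ is trivial. As $i$ was arbitrary, $\kappa'$ is integral, and so $x_i\in\Z$. Finally, \eqref{rouche} with $u_i^0=2\pi\ii/x_i$ and $u_j^0=-1/4$ for $j\neq i$ gives $x_i=1$.

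\emph{Step 5: proof of \textup{(ii)}.} By (i), and since $\ell_i\ge1$ by (A1), the quotient $W^0=Z_N^0/Z_{N'}^0$ is holomorphic and non-zero for $\Re u_i\le1/2$. Apply \eqref{three} to $W-W^0$. It shows that $\log W$ is holomorphic and bounded for $\Re u\in[-1/2,\tau^{-B}]^r$.

Let $\mu_h$ be the signed measure with mass $v(\gamma)$ at $\delta(\gamma)$ for each geodesic of class $h$ on $N$, and mass $-v(\gamma)$ at $\delta(\gamma)$ for each one on $N'$. Up to sign, $\int e^{-s\delta}d\mu_h$ is the coefficient of $e^{u\cdot h}$ in $\log W$. Choose $\tau$ so that $\sum h_i=\tau^{B+3}$. Cauchy's estimate gives
\[\int e^{-(\tau+\ii y)\delta}\,d\mu_h=O(e^{-\tau^3})\qquad(|y|\le\tau^4).\]
Also $\int e^{-\tau\delta}d|\mu_h|\le\mathrm{poly}(\tau)$, by Step 1 and \eqref{Sbound} with all $x_i=-\tau^{-B-3}$. Average over $y$ against $e^{\ii y\delta_1-y^2/4\tau^4}$. For any real $\delta_1$, this yields
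\[\int e^{-\tau\delta-\tau^4(\delta-\delta_1)^2}\,d\mu_h=O(e^{-\tau^3}).\]
A geodesic of class $h$ and defect $\delta_1\le D$ contributes at least $e^{-\tau D}/\mathrm{poly}(\tau)$ in absolute value. The geodesics with $|\delta-\delta_1|\ge1/\tau$ contribute at most $\mathrm{poly}(\tau)e^{-\tau^2}$ in total. So there must be a geodesic of class $h$ on the other manifold with $|\delta-\delta_1|<1/\tau$.
\end{proof}

\section{Rigidity and proof of the main theorem}\label{rigidity}

In this section, we turn Proposition \ref{compare} into an isometry of $X$. We keep its notation, and write $N'=\Lambda'\backslash X$. We define the defect of any closed curve on $N'$ as its length minus $\bl\cdot\kappa'$. It is non-negative, and at least the defect of the homotopic geodesic.

\subsection{Passing near the extremal geodesics}

\begin{lemma}\label{pass}
Given $D,\varepsilon>0$, every closed geodesic $\gamma$ on $N'$ with $\delta(\gamma)\le D$ and $\kappa_i'(\gamma)$ sufficiently large comes within distance $\varepsilon$ of $b_i$.
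\end{lemma}

\begin{proof}
Choose $V$ such that among any $V$ points of $N'$ two are within $\delta_0'/4$ of each other, and an integer $m>2D/\delta_0'$. Cut $\gamma$ into $mV$ arcs over which a closed form representing $\kappa_i'$ has equal integrals. Each group of $V$ consecutive cut points contains two close ones. This gives $m$ disjoint subarcs, which we close up by short segments to loops with large $\kappa_i'$.

The rest of $\gamma$, together with the reversed segments, is a closed curve of non-negative defect. So the defects of the $m$ loops add up to at most $D+m\delta_0'/2<m\delta_0'$. One loop therefore has defect less than $\delta_0'$. It is homotopic to $b_i^k$ with $k$ large, and has length less than $k\ell_i+\delta_0'$.

Projection to a geodesic in $X$ shrinks lengths by a factor of at least $\cosh\varepsilon$ outside its $\varepsilon$-neighbourhood. If $\gamma$ stayed $\varepsilon$ away from $b_i$, we would get $k\ell_i\le\delta_0'/4+(k\ell_i+\delta_0')/\cosh\varepsilon$. This fails for large $k$.
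\end{proof}

\subsection{Recovering the group elements}

\begin{proposition}\label{conj}
If $r\ge3n+4$, there is an isometry $T$ of $X$ such that $Ta_iT^{-1}\in\Lambda'$ for all but at most $2n+2$ indices $i$.
\end{proposition}

\begin{proof}
\emph{Step 1: an identity of matrix coefficients.} Let $\varepsilon=\eta/(4r+2)$. For $j$ large, (T2) and Proposition \ref{compare}(ii) give a closed geodesic $\gamma$ on $N'$ of class $(j,\dots,j)$ and defect at most $\delta_*+\varepsilon$. By Lemma \ref{pass}, it passes within $\varepsilon$ of every $b_i$. Say it does so in the order $1,\nu(2),\dots,\nu(r)$.

For $m_i\ge j$, insert at each of these places a detour that runs $m_i-j$ times around $b_i$. The resulting curve has class $m$ and defect at most $\delta_*+\eta/2$. Moving the constant powers to the right, we can write its homotopy class as
\[B(m)=B_1^{m_1}B_{\nu(2)}^{m_{\nu(2)}}\cdots B_{\nu(r)}^{m_{\nu(r)}}B_*,\]
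where $B_i,B_*\in\Lambda'$ do not depend on $m$, and $B_i$ is conjugate to $b_i$. By Proposition \ref{compare}(ii) and (T2), $\ell(B(m))-\ell(a(m))\to0$ as $m_1\to\infty$.

The spectral radius of $g\in\mathrm O(n,1)$ is $e^{\ell(g)}$. As $k\to\infty$, the matrix $e^{-k\ell_i}a_i^{\pm k}$ tends to the rank one projector
\[\Pi_i^\pm=\hat p_i^\pm\,\langle\hat p_i^\mp,\cdot\,\rangle/\langle\hat p_i^-,\hat p_i^+\rangle,\]
and similarly for $B_i$. For an isometry $g$, the spectral radius of $\Pi_i^+g$ is its trace, which is non-negative. Letting $m_1\to\infty$, with $x=\hat p_1^-$, $y=\hat p_1^+$ and suitable fixed vectors $x',y'$, we get
\begin{equation}\label{coeff}
\langle x,a_2^{m_2}\cdots a_r^{m_r}y\rangle=\langle x',B_{\nu(2)}^{m_{\nu(2)}}\cdots B_{\nu(r)}^{m_{\nu(r)}}y'\rangle
\end{equation}
for all $m_i\ge j$. In each variable, both sides satisfy a common invertible linear recurrence. So \eqref{coeff} holds for all integers $m_2,\dots,m_r$.

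\emph{Step 2: the order.} Take distinct indices $i,k,l\ge2$ with $i<k$, and set the other exponents to $0$. Multiply \eqref{coeff} by $e^{-m_l\ell_l}$ and let $m_l\to\infty$. If $B_l$ stands between $B_i$ and $B_k$, the right side becomes a function of $m_i$ times a function of $m_k$.

Suppose $l$ is not between $i$ and $k$. The left side then becomes a non-zero multiple of $\langle\hat p,a_i^{m_i}a_k^{m_k}\hat q\rangle$, where $p$ and $q$ are fixed points of $a_1$ or $a_l$. Let $m_i,m_k\to\pm\infty$, with the same normalisation. The four limits form the matrix $(\langle\hat p_i^\pm,\hat p_k^\pm\rangle)$, up to permuting and rescaling its rows and columns. This matrix is invertible by (A4), so the left side is not a product.

Thus $\nu$ preserves betweenness, and so it is increasing or decreasing. In the decreasing case, take adjoints on the right of \eqref{coeff} and replace each $B_i$ by its inverse. So we may assume that $\nu$ is the identity.

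\emph{Step 3: the isometry.} This is the usual uniqueness argument for minimal linear realisations. Put
\[y_i(m)=a_i^{m_i}\cdots a_r^{m_r}y,\qquad x_i(m)=(a_2^{m_2}\cdots a_{i-1}^{m_{i-1}})^{-1}x,\]
and define $y_i'(m)$ and $x_i'(m)$ likewise from the right side of \eqref{coeff}. Applying the $\Pi_k^+$, we see that the span of the $y_i(m)$ contains $\hat p_k^+$ for $k\ge i$. The span of the $x_i(m)$ contains $\hat p_k^+$ for $2\le k<i$. By (A3), both spans are the whole space if $n+3\le i\le r-n$.

By \eqref{coeff}, the primed vectors have the same pairings, so they span too. Hence there is an invertible linear map $T_i$ with $T_iy_i(m)=y_i'(m)$. Shifting $m_i$ gives $T_ia_i=B_iT_i$, and setting $m_i=0$ gives $T_i=T_{i+1}$. So a single $T$ satisfies $Ta_iT^{-1}=B_i$ for $n+3\le i\le r-n$.

With $T^*$ the adjoint for the Lorentz form, $T^*T$ commutes with these $a_i$. It therefore has at least $n+2$ eigenvectors $\hat p_i^+$ in general position, and is scalar. The scalar is positive, because the signature is not symmetric for $n\ge2$. So a multiple of $T$ is an isometry of $X$.
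\end{proof}

\subsection{Main result}\label{mainsec}

\begin{lemma}\label{finite}
If $\Gamma'$ is a cocompact lattice, only finitely many of its conjugates in $\operatorname{Isom}(X)$ contain $n+1$ given terms of an admissible sequence.
\end{lemma}

\begin{proof}
Write the conjugates as $g\Gamma'g^{-1}$, with $g$ in a fixed compact set. The elements $g^{-1}a_ig\in\Gamma'$ then range over a finite set, and they determine $g$. Indeed, an isometry commuting with the given $a_i$ multiplies the basis vectors $\hat p_i^+$ by positive scalars $c_i$. These satisfy $c_ic_j=1$ for $i\ne j$, so all $c_i$ equal $1$.
\end{proof}

\begin{theorem}\label{maindetail}
Let $M=\Gamma\backslash X$ have property \textup{(S)}, and let $\mathcal M$ be a finite set of hyperbolic $n$-manifolds, none of which has $M$ as a Riemannian cover. There is a test cover $(N,\kappa)$ of $M$ such that, for all torsion points $t$ outside a proper algebraic subset of $(\C^*)^r$, the spectrum
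\[\sigma_M(\Ind_\Lambda^\Gamma t^\kappa)=\sigma_N(t^\kappa)\]
is not the spectrum of a finite twist of any $M'\in\mathcal M$.
\end{theorem}

\begin{proof}
Start with an admissible sequence of length $3n+4$. Let $\mathcal L$ be the set of conjugates of the groups $\pi_1(M')$, for $M'\in\mathcal M$, that contain at least $n+1$ of its terms. It is finite by Lemma \ref{finite}, and by assumption no member of $\mathcal L$ contains $\Gamma$. Using Lemma \ref{extend}, append for each member $2n+3$ terms that lie outside it. Let $(N,\kappa)$ be a test cover for the extended sequence.

If the theorem failed, Proposition \ref{family} would give a principal factor covering some $M'\in\mathcal M$. By Proposition \ref{conj}, a conjugate of $\pi_1(M')$ would then contain all but $2n+2$ terms of the sequence. It would contain at least $n+2$ of the original terms, so it would belong to $\mathcal L$. But then it misses $2n+3$ terms, a contradiction.
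\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ covers $M'$, induction preserves spectra and finiteness of the image. Conversely, the spectra determine the dimension, and we apply Theorem \ref{maindetail} with $\mathcal M=\{M'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Only finitely many hyperbolic manifolds are isospectral to $M$. For $n=2$ this is due to McKean \cite{McK}. For $n\ge3$, only finitely many have a given volume \cite{Gro,Wan}. Let $\mathcal M$ consist of those not isometric to $M$. They have the volume of $M$, so $M$ covers none of them, and Theorem \ref{maindetail} provides $\rho$.

In dimensions two and three, a closed oriented manifold isospectral to a hyperbolic one is hyperbolic \cite{Tan}. The claim about characters is proved in Section \ref{surfaces}.
\end{proof}

\section{Covers of a common orbifold}\label{orbifold}

In this section the metric is arbitrary. Let $M_1,M_2$ be covers of $M_0$ of the same degree, with groups $\Gamma_1,\Gamma_2\le\Gamma_0$. Let $\Gamma_{12}\le\Gamma_1\cap\Gamma_2$ be normal of finite index in $\Gamma_0$.

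\subsection{Counting equivalences}
The following notion extends the solitary characters of \cite[\S4]{CP} to proper subgroups of $\Gamma_1$.

\begin{definition}
A \emph{solitary pair} consists of a subgroup $\Lambda\le\Gamma_1$ of finite index with $\Lambda\Gamma_{12}=\Gamma_1$, and a character $\chi$ of $\Lambda$ of finite order. We require that the conjugates of $\chi$ by the cosets in $\Gamma_0/\Lambda$ are pairwise distinct on some $\Lambda_0\le\Lambda\cap\Gamma_2$ that is normal of finite index in $\Gamma_0$.
\end{definition}

\begin{theorem}\label{countdetail}
Let $(\Lambda,\chi)$ be a solitary pair. Put $d=[\Gamma_1:\Lambda]$ and $\pi=\Ind_\Lambda^{\Gamma_0}\chi$, and let $\Theta$ be the sum of all irreducible $d$-dimensional representations of the finite group $\pi(\Gamma_2)$. Then the multiplicity of zero in $\sigma_{M_2}(\overline\Theta\otimes\pi|_{\Gamma_2})$ is the number of isometries $M_1\to M_2$ over $M_0$.

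A solitary pair exists under homological wideness. It also exists if $M_0$ is diffeomorphic to a hyperbolic orbifold and the induced hyperbolic structure on $M_1$ has property \textup{(S)}.
\end{theorem}

\begin{proof}
On $\Lambda_0$, the representation $\pi$ is a sum of distinct characters indexed by $\Gamma_0/\Lambda$. So $\pi|_{\Gamma_2}$ is multiplicity free, and its constituents correspond to the $\Gamma_2$-orbits on $\Gamma_0/\Lambda$. The orbit of $g\Lambda$ has size $d\cdot[g\Lambda g^{-1}:\Gamma_2\cap g\Lambda g^{-1}]$. This equals $d$ exactly when $g\Lambda g^{-1}\le\Gamma_2$. Since $\Lambda\Gamma_{12}=\Gamma_1$, that means $g\Gamma_1g^{-1}=\Gamma_2$. The cosets $\Gamma_2g$ with this property correspond to the isometries over $M_0$.

Under homological wideness, \cite[\S5.3]{CP} gives a surjection of $\Gamma_0$ onto $(\Z/p)^{\Gamma_0/\Gamma_1}\rtimes(\Gamma_0/\Gamma_{12})$ that maps $\Gamma_{12}$ onto the first factor. Take $\Lambda=\Gamma_1$ and $\Lambda_0=\Gamma_{12}$, and let $\chi$ be given by the coordinate of the trivial coset.

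In the hyperbolic case, choose an admissible sequence in $\Gamma_1$, of length at least three, with a term outside each proper subgroup of $\Gamma_1$ that contains $\Gamma_{12}$. Its test cover satisfies $\Lambda\Gamma_{12}=\Gamma_1$. Let $\Lambda_0$ be the normal core of $\Lambda\cap\Gamma_2$ in $\Gamma_0$, and choose $m>0$ with $a_1^m\in\Lambda_0$.

Suppose $g\in\Gamma_0$ fixes $\kappa|_{\Lambda_0}$. Then $g^{-1}a_1^mg$ has class $me_1$ and defect $0$. By (T1), it equals $\lambda a_1^m\lambda^{-1}$ for some $\lambda\in\Lambda$. By (A2), $g\lambda\in\langle a_1\rangle$, so $g\in\Lambda$. Hence $\chi=t^\kappa$ works for every torsion point $t$ outside finitely many proper algebraic subgroups.
\end{proof}

\section{Line bundles on surfaces}\label{surfaces}

In this section, we show that in dimension two there is no need to pass to a cover.

\subsection{Recovering the intersection form}

\begin{proposition}\label{torelli}
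Let $M,M'$ be hyperbolic surfaces. Suppose that, under some isomorphism $H_1(M,\Z)\cong H_1(M',\Z)$, corresponding unitary characters have the same spectrum. Then $M$ and $M'$ are isometric.
\end{proposition}

\begin{proof}
Identify both homology groups with a lattice $L$, and let $\iota,\iota'$ be the two intersection forms. By the trace formula and positivity of $v$, the same pairs (length, class) occur for closed geodesics on $M$ and on $M'$. So the least length $\|h\|$ of an integral cycle of class $h$ is the same on both. Minimising cycles are sums of closed geodesics without transverse crossings.

Call $c\in L\setminus\{0\}$ \emph{indecomposable} if it is not a sum of non-zero classes $h_1,h_2$ with $\|c\|=\|h_1\|+\|h_2\|$. Such classes generate $L$, and each of their minimisers is a single simple closed geodesic. We claim that
\begin{equation}\label{perp}
c\text{ indecomposable},\quad\iota(c,w)=0\quad\Longrightarrow\quad\iota'(c,w)=0.
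\end{equation}
Suppose instead that $\iota'(c,w)\ne0$. On $M'$, minimisers for $c$ and $kc+w$ cross. So $f(k)=\|kc+w\|-k\|c\|$ is strictly decreasing.

On $M$, let $z_k$, $\beta$ and $c_0$ be minimisers for $kc+w$, $-w$ and $c$. Write $z_k+\beta=kc_0+\partial F$, with $F$ integer-valued on the complementary regions. The cycles
\[y_j=c_0+\partial\lfloor(F+j)/k\rfloor\qquad(0\le j<k)\]
have class $c$, and they add up to $z_k+\beta$ without cancellation on any edge. Hence $f(k)\ge-\|w\|$, so $f$ converges. Moreover, some $y_j$ has length $\|c\|+O(1/k)$, of which only $O(1/k)$ lies off $z_k$. By discreteness of lengths, along a subsequence the essential part of this $y_j$ converges to a minimiser $b$ of $c$. We may assume that the $z_k$ converge to a geodesic lamination, and $b$ is then one of its leaves.

The oriented geodesic $b$ is not a component of $z_k$, since otherwise $f(k-1)\le f(k)$. By the collar lemma, for large $k$ either $z_k$ contains $b$ with the opposite orientation, or $z_k$ crosses $b$ at angles tending to $0$. In the second case, crossings of both signs occur, because $\iota(c,kc+w)=0$. Two such strands of opposite sign, both running in the direction of $b$, would cross each other.

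In either case, then, $z_k$ runs against $b$ for a full turn at distance $o(1)$. Removing this turn gives $f(k+1)\le f(k)-2\|c\|+o(1)$. This contradicts the convergence of $f$ and proves \eqref{perp}.

For a small harmonic form $\alpha$, the lowest eigenvalue for the character $\exp(\ii\int\alpha)$ is $\|\alpha\|_{L^2}^2/\vol(M)$ up to higher order \cite{PS}. So the two Hodge inner products on $L\otimes\R$ coincide; call this product $g$. Write $\iota=g(J\cdot,\cdot)$ and $\iota'=g(J'\cdot,\cdot)$, where $J,J'$ are the orthogonal complex structures of the two Jacobians.

By \eqref{perp}, every indecomposable class is an eigenvector of the orthogonal map $J^{-1}J'$. Thus $L=L_+\oplus L_-$, with $J^{-1}J'=\pm1$ on $L_\pm$. The summands are orthogonal for $g$. They are also orthogonal for $\iota$, because $\iota$ and $\iota'$ are both alternating. So $J$ preserves them, and they split the principally polarised Jacobian of $M$. Its theta divisor is irreducible, so one summand is zero. Hence $(J',\iota')=\pm(J,\iota)$. By Torelli's theorem, $M$ and $M'$ are conformally or anticonformally equivalent, and so they are isometric.
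\end{proof}

\subsection{End of the proof of Theorem \ref{single}}
Let $N=M$, and let $\kappa$ be the map from $\pi_1(M)$ onto $H_1(M,\Z)\cong\Z^r$. Let $M'$ be one of the finitely many surfaces isospectral to $M$. Suppose a Zariski dense set of characters of finite order have partners on $M'$. Comparing areas in \eqref{union} gives $q=0$ and $N_0=M'$. By the trace formula, $\kappa_0$ takes the same values as $\kappa$. As the genera agree, it induces an isomorphism $H_1(M',\Z)\cong\Z^r$. By Proposition \ref{torelli}, $M'$ is isometric to $M$. \qed

\begin{remark}
In dimension two, the $L$-series of a character from \cite[\S11]{CP} determines the numbers $c_l$. So Proposition \ref{torelli} also answers, for hyperbolic surfaces, the question raised there of whether an isomorphism of first homology groups that matches the $L$-series of all characters forces isometry.
\end{remark}

\end{document}
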